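\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assump}[theorem]{Assumption}
\newcommand{\bT}{\mathbf T}\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}\newcommand{\bW}{\mathbf W}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\Pt}{\P_{\bT}}\newcommand{\Et}{\E_{\bT}}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}\newcommand{\cY}{\mathcal Y}
\newcommand{\1}{\mathbf 1}\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\title{Quenched critical contact processes on Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical contact process on a typical realisation of a Galton--Watson tree with large mean $m$. If the offspring distribution has light tails on the scale $m^2$, as Poisson and geometric laws do, we prove quenched versions of Kolmogorov's estimate, of Yaglom's limit and of the convergence of generation sizes to Feller's diffusion. This mean-field behaviour is not universal. For suitable laws with tails $\exp(-\alpha k/m^2)$, $1<\alpha<2$, the infection reaches generation $n$ with probability $n^{-1/(\alpha-1)}$, up to an arbitrarily small error in the exponent. Exponents that Bernoulli percolation shows only under infinite variance thus arise for the contact process under exponential tails. Both results come from an exact decomposition of the infected set into a critical Galton--Watson process of finite pieces.

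\smallskip\noindent\emph{Keywords:} contact process; critical exponents; branching processes; quenched disorder
\end{abstract}
\maketitle

\section{Introduction}

Let $\bT$ be a Galton--Watson tree with root $o$, law $\bP$, and offspring variable $\xi$ of mean $m>1$. In the contact process on $\bT$, an infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda$. Equivalently, the process is oriented percolation on $\bT\times[0,\infty)$. We start it from $\{o\}$, and write $\Pt$ for its quenched law and $\P$ for its annealed law. Let $\lambda_c$ be the threshold for survival under $\P$. It is also the threshold for almost every infinite $\bT$ \cite{Pem}. Let $R$ be the set of vertices that are ever infected, and let $Y_n$ count those in generation $n$. We ask how $Y_n$ behaves at $\lambda=\lambda_c$.

For critical Bernoulli percolation on $\bT$ the answer is known. With $Y_n$ counting the root cluster instead, Archer and Vogel \cite{AV}, extending Michelen \cite{Mic}, proved that almost surely
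\begin{equation}\label{eq:AV}
n^{\beta}\,\Pt(Y_n>0)\to C\bW ,
\end{equation}
where $\bW$ is the martingale limit of $\bT$. Here $\beta=1$ if $\xi$ has finite variance, and $\beta=1/(\alpha-1)$ if $\xi$ has $\alpha$-stable tails. They also obtained the Yaglom limit and the limiting branching process, and Archer and Lions \cite{AL} obtained the scaling limit of the cluster. All these proofs start from the fact that the annealed cluster is a critical Galton--Watson tree. That fact has no direct analogue for the contact process, which can use a favourable region of the tree again and again.

Work on the contact process on $\bT$ has concentrated on the threshold. It is positive exactly when $\xi$ has an exponential moment \cite{HD,BNNS}, and it is asymptotic to $1/m$ for concentrated offspring laws \cite{NNS}. Huang \cite{Hua} showed for leafless trees that the critical process dies out. Mean-field exponents are known on regular trees through the triangle condition \cite{BW,Sch}. To our knowledge, no critical exponent was known for a non-constant offspring law. We work under the following condition, which allows leaves.

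\begin{assump}\label{ass}
For some $a>1$ and $M<\infty$, we have $\bE\big[(\xi/m)^2e^{a\xi/m^2}\big]\le M$.
\end{assump}

The scale $m^2$ is natural. A vertex with $k$ children holds the infection for a time of about $e^{\lambda^2k}$, and $\lambda_c$ is of order $1/m$. The assumption therefore gives these holding times roughly $a$ moments. Our first result compares the quenched and annealed laws.

\begin{theorem}\label{thm:1}
Let $1<p<a\wedge2$. There is $m_0(a,M,p)$ such that, under Assumption \ref{ass} with $m\ge m_0$, the following holds at $\lambda_c$. There is a random variable $\bW=\bW(\bT)$ of mean one, positive for almost every infinite $\bT$, such that $\bP$-almost surely
\[
\frac{\Pt(Y_n>0)}{\P(Y_n>0)}\to\bW .
\]
Moreover $c\,n^{-1/(p-1)}\le\P(Y_n>0)\le C/n$ for constants $c,C>0$ depending on the offspring law.
\end{theorem}

For large $a$ we obtain the mean-field limit theorems. The next result covers the Poisson and geometric laws with large mean, and regular trees of large degree.

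\begin{theorem}\label{thm:2}
Suppose Assumption \ref{ass} holds with $a=2000$, and $m\ge m_0(M)$. There are $C_*,\upsilon\in(0,\infty)$ such that at $\lambda_c$, $\bP$-almost surely,
\[
n\,\Pt(Y_n>0)\to C_*\bW .
\]
Let $X_0$ be exponential with mean $\upsilon$, and let $dX_t=\sqrt{2\upsilon X_t}\,dB_t$. For any $0=t_1<\dots<t_k$ and almost every infinite $\bT$, under $\Pt(\,\cdot\mid Y_n>0)$,
\[
\big(n^{-1}Y_{\lfloor n(1+t_i)\rfloor}\big)_{i\le k}\xrightarrow{(d)}(X_{t_i})_{i\le k}.
\]
\end{theorem}

Finally, exponential tails do not guarantee this behaviour.

\begin{theorem}\label{thm:3}
Let $\alpha>1$, $\varepsilon>0$ and $\beta=1/((\alpha\wedge2)-1)$. For an integer $d$ and $\delta>0$, let
\begin{equation}\label{eq:law}
\bP(\xi\ge d)=1,\qquad \bP(\xi\ge d+k)=\delta e^{-\alpha k/d^2}\quad(k\ge1).
\end{equation}
If $d\ge d_0(\alpha,\varepsilon)$ and $\delta\le\delta_0(\alpha,\varepsilon,d)$, then at $\lambda_c$, $\bP$-almost surely for all large $n$,
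\[
n^{-\beta-\varepsilon}\le\Pt(Y_n>0)\le n^{-\beta+\varepsilon}.
\]
\end{theorem}

So every exponent in $[1,\infty)$ is attained, to any prescribed accuracy, by an arbitrarily small perturbation of a regular tree. On the same trees, Bernoulli percolation satisfies \eqref{eq:AV} with $\beta=1$.

The proofs rest on edges that carry exactly one transmission. Cutting $R$ at these edges gives, under $\P$, an exact Galton--Watson process of pieces. The main work is to show that the pieces are small enough for this process to be critical at $\lambda_c$, and to find the moments of its offspring law. When $a$ is close to $1$, long-lived regions lie so near to every vertex that no power of their lifetime can be wasted. We first prove a Green function bound that loses essentially no such power. We then use a covering argument to get a diagrammatic estimate in which the loss stays under control. The quenched results follow from the Efron--Stein inequality.

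Several ideas are borrowed. Decomposing at cut edges, and proving a mass gap for the pieces, is the scheme of Ornstein--Zernike theory \cite{CI}. The diagrams are in the spirit of \cite{AN84}. Lemma \ref{lem:green} combines the excursion recursion of \cite{BNNS} with domination by independent copies, which is also used in \cite{NNS}. Conditioning on the first $O(\log n)$ generations is taken from \cite{AV}. Slow dynamics caused by rare regions of random networks is studied in the physics literature under the name of Griffiths effects \cite{MJCO}.

The results have limits. They need $m$ to be large. The value $2000$ is an artefact, and we expect $a>2$ to suffice. In Theorem \ref{thm:3} we neither prove that an exact exponent exists nor identify a stable limit. We do not treat $\alpha\le1$, or the survival probability for $\lambda$ slightly above $\lambda_c$.

\textbf{Organisation of the paper.} Section \ref{sec:not} fixes notation. Section \ref{sec:green} bounds the Green function, and Section \ref{sec:ren} studies the pieces. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} prove the three theorems in order. The Appendix contains an estimate for stars.

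\section{Notation and set up}\label{sec:not}

We write $\bT_n$ for generation $n$, $\bT[n]$ for the tree cut after generation $n$, and $\cF_n=\sigma(\bT[n])$. A vertex $v$ has depth $|v|$, parent $v^-$, $\xi_v$ children and subtree $\bT(v)$. Let $f$ be the generating function of $\xi$, and put $\varphi=1+a/m^2$.

Fix $1<p<s<a\wedge2$ and $q\in(s,a)$; for Theorem \ref{thm:2} take $q=1500$. Fix also $\kappa\in(0,1]$, which equals $1$ except in Section \ref{sec:3}. Until the end of Section \ref{sec:ren}, constants $c,C$ depend only on $a,M,p,s,q,\kappa$, the mean $m$ is large in terms of these, and $C_m$ may depend on the offspring law. Assumption \ref{ass} gives
\begin{equation}\label{eq:ass}
\bE\big[(1+\xi/m)^2\varphi^\xi\big]\le C,\qquad f'(\varphi)\le Cm .
\end{equation}
An infected vertex infects a given child before recovering with probability $\lambda/(1+\lambda)$, so $\lambda_c\le1/(m-1)$. We always assume $\lambda\le\lambda_+:=1/(m-2)$. Since $m<\infty$ there is no explosion, so survival is almost surely equivalent to $|R|=\infty$.

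We use the graphical representation \cite{Lig}, with recovery marks at rate $1$ and arrows at rate $\lambda$. A \emph{path} is an infection path, and $\eta_t$ is the infected set. An arrow is \emph{used} if its tail is infected at its time. Let $L_y$ be the total time for which $y$ is infected, and let $G(x,y)$ be the quenched mean of $L_y$ when the process starts from $\{x\}$. By duality, $G$ is symmetric. On a finite tree, $G(x,y)$ is also the expected number of infection periods of $y$, so it bounds the probability that $y$ is ever infected. For adjacent $x,x'$,
\begin{gather}
\int_0^\infty\Pt\big(\text{some path from $(x,0)$ to $(y,t)$ visits }w\big)\,dt\le G(x,w)G(w,y),\label{eq:via}\\
\lambda G(x,y)\le2G(x',y),\label{eq:adj}\\
\int_0^\infty t\,\Pt(o\in\eta_t)\,dt\le\sum_zG(o,z)^2,\qquad \Et L_z^2\le2\sum_wG(o,w)G(w,z).\label{eq:bub}
\end{gather}
For \eqref{eq:via}, apply the Markov property at the start of each infection period of $w$. For \eqref{eq:adj}, let $x'$ infect $x$ before it recovers. For \eqref{eq:bub}, use the Markov property and a union bound over the infected set.

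\textbf{Copies.} Let $\cY$ be a set of non-root vertices of a finite tree, none an ancestor of another. To each arrow $y^-\to y$ with $y\in\cY$, attach an independent contact process on $\bT(y)$, started from $y$ at the time of the arrow, with its own arrows $y\to y^-$. We call it a \emph{copy}. Build $\eta$ as follows. Each infected vertex of $\bT(y)$ is labelled by a copy and obeys the recovery marks and outgoing arrows of that copy. A newly infected vertex takes the label of the arrow that infected it. All rates are correct, so $\eta$ is a contact process. Each infected vertex of $\bT(y)$ is infected in some copy attached to a used arrow.

\textbf{Pieces.} A vertex $v\ne o$ is a \emph{renewal vertex} if the edge $\{v^-,v\}$ carries exactly one used arrow, both directions being counted. Deleting these edges splits $R$ into \emph{pieces}. The piece $\cK$ of the root consists of the $v$ for which every edge between $o$ and $v$ carries at least two used arrows. It increases with $\lambda$. For $r\ge1$, let $\cL_r$ be the set of renewal vertices of depth at least $r$ that have no renewal proper ancestor of depth at least $r$. Put $N=|\cL_1|$.

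We also give $o$ a parent $\partial$, with arrows $o\to\partial$ that have no effect and no arrows from $\partial$. Let $\P^\circ$ be $\P$ conditioned on the event that no arrow to $\partial$ is used. This event has probability bounded below for $\lambda\le\lambda_+$.

\section{Green function estimates}\label{sec:green}

All trees in this section are finite. Let $F(t)=e^t$ for $t\le\kappa$ and $F(t)=1+\sqrt t$ for $t>\kappa$. Define, from the leaves upwards,
\begin{equation}\label{eq:rec}
A_x=\prod_{y^-=x}F_y,\qquad B_x=A_x^2\Big(1+e^{2\kappa}\lambda^2\sum_{y^-=x}\frac{B_y}{F_y^2}\Big),\qquad F_x=F(\lambda^2B_x).
\end{equation}
Call $y$ \emph{light} if $\lambda^2B_y\le\kappa$, and \emph{heavy} otherwise. For $z\in\bT(x)$ put
\[
g_x(z)=(e^\kappa\lambda)^{|z|-|x|}\prod_yF_y,
\]
where $y$ runs over the vertices off the segment $[x,z]$ whose parent is on it. By induction, $g_x(x)=A_x$ and $\sum_zg_x(z)^2=B_x$. The \emph{core} $\cC$ is the set of $z$ such that every vertex of $[o,z]$ other than $o$ is heavy. Let $\cY$ be the set of light children of core vertices.

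\begin{lemma}[A bound on any tree]\label{lem:green}
$G(o,z)\le g_o(z)$ for every $z$.
\end{lemma}

\begin{proof}
We induct on the height, and use copies for $\cY$. For a copy on $\bT(y)$, let $\Delta$ be the time from its start to its last used arrow $y\to y^-$, with $\Delta=0$ if there is none. By \eqref{eq:bub} and induction, $\Et\Delta\le\lambda B_y$.

We define \emph{active} core vertices. Initially only $o$ is active. An arrow from an active $x$ to a heavy child activates that child. An arrow from an active $x$ to a light child \emph{holds} $x$ for the time $\Delta$ of the attached copy. Call $x$ \emph{free} if it is not held and has no active child. An active vertex is deactivated at the first recovery mark at which it is free.

Every infected core vertex is active. Indeed, an infection from the parent activates it. An infection from a core child finds it active, because that child is active. An infection from a light child arrives while it is held.

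Let $k_x(z)$ be the expected time for which $z$ is active during one active period of $x$. We show that $k_x(z)\le g_x(z)$, working upwards through the core. Suppose that $x$ is kept active forever. Its children then evolve independently. A heavy child $y$ alternates between exponential inactive periods of rate $\lambda$ and active periods of mean $k_y(y)\le\sqrt{B_y}$. The holds caused by a light child form an $M/G/\infty$ queue. So the probability that $x$ is free tends to $1/\prod_yF'_y$, where
\[
F_y'=1+\lambda k_y(y)\ \text{ for heavy }y,\qquad F_y'=e^{\lambda\Et\Delta}\ \text{ for light }y.
\]
In both cases $F'_y\le F_y$. The recovery marks at which $x$ is free form a renewal process, whose cycles are distributed as active periods of $x$. Hence $k_x(x)=\prod_yF'_y\le A_x$. For $z$ in the subtree of a heavy child $y$, the renewal--reward theorem gives
\[
k_x(z)=k_x(x)\,\frac{\lambda k_y(z)}{F_y'}\le\lambda\frac{A_x}{F_y}g_y(z)\le g_x(z).
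\]
This proves the lemma on $\cC$. If $z\in\bT(y)$ with $y\in\cY$, then counting copies gives $G(o,z)\le\lambda g_o(y^-)g_y(z)$. This is at most $g_o(z)$, because $F_y\le e^\kappa$.
\end{proof}

Fix a vertex $v$, with ancestral line $o=v_0,\dots,v_n=v$, which we call the \emph{spine}. Let $\pr(z)$ be the index of the spine vertex nearest to $z$. Let $U_l=U_l(v)\ge1$ be the value of $\sqrt B$ at the root of the tree $\{z:\pr(z)=l\}$, rooted at $v_l$. Set
\[
\Gamma(i,j)=\max\Big\{(4\lambda)^{|J|-1}\prod_{l\in J}U_l:\ J\subset\{0,\dots,n\}\text{ an interval containing }i,j\Big\}.
\]
Lemma \ref{lem:green} gives at once
\begin{equation}\label{eq:Gov}
G(o,v)\le(e\lambda)^n\prod_lU_l .
\end{equation}

\begin{lemma}[Reduction to one dimension]\label{lem:1d}
There is $\psi\ge0$, with $\sum_{\pr(z)=j}\psi(z)^2=1$ for each $j$, such that
\[
G(v_i,z)\le e^2\psi(z)\,\Gamma(i,\pr(z))\qquad\text{for all $i$ and $z$.}
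\]
If $\pr(z)=j$, then $\psi(z)\le(e\lambda)^{|z|-j}\prod_lU_l(z)$.
\end{lemma}

\begin{proof}
On $\{\pr=j\}$, let $\psi$ be the function $g_{v_j}$ of that tree divided by $U_j$. The two stated properties of $\psi$ follow. Suppose $j=\pr(z)\ge i$, the other case being symmetric. Re-root the tree at $v_i$. Lemma \ref{lem:green} gives
\[
G(v_i,z)\le\psi(z)\,(e\lambda)^{j-i}\Big(\prod_{l=i}^jU_l\Big)F_{v_{i-1}}F_{v_{j+1}},
\]
where a factor is $1$ if its index leaves $\{0,\dots,n\}$. For $l>j$ put $b_l=\max(1,\lambda\sqrt{B_{v_l}})$, and put $b_{n+1}=1$. Then $F_{v_l}\le e\,b_l$. By \eqref{eq:rec}, $B_{v_l}\le2e^2U_l^2b_{l+1}^2$, so $b_l\le\max(1,4\lambda U_lb_{l+1})$. Iterating,
\[
F_{v_{j+1}}\le e\max_{k\ge j}\prod_{l=j+1}^k(4\lambda U_l).
\]
The factor $F_{v_{i-1}}$ is bounded in the same way.
\end{proof}

\begin{lemma}[Averaging over the tree]\label{lem:avg}
On $\bT[h]$, uniformly in $h$, we have $\bE F_o\le\varphi$ and
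\begin{equation}\label{eq:avg}
\bE\sum_{|v|=n}(1+\xi_v/m)^2\prod_{l=0}^nU_l(v)^q\le C(Cm)^n .
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta\in(0,1)$ with $q+2\zeta<a$. Put $t_y=1\wedge\lambda^2B_y$ and $\tilde F_y=F_y^q(1+\zeta t_y)$. By \eqref{eq:rec}, $B_x\le A_x^2(1+e^2\sum_yt_y)$. For $u\ge0$ we have $(1+e^2u)^{q/2}-1\le C(e^{\zeta u/2}-1)$, and also $e^{\zeta t_y/2}\le1+\zeta t_y$. Therefore
\begin{equation}\label{eq:B}
B_x^{q/2}-1\le C\Big(\prod_{y^-=x}\tilde F_y-1\Big).
\end{equation}
We also claim that
\begin{equation}\label{eq:Ft}
\tilde F_x\le1+(q+2\zeta)\lambda^2+C\lambda^{q\wedge2}\big(B_x^{q/2}-1\big).
\end{equation}
If $x$ is light, then $\tilde F_x\le e^{q\lambda^2}(1+\zeta\lambda^2)+C\lambda^2(B_x-1)$. Since $1\le B_x\le\lambda^{-2}$, the last term is at most $C\lambda^{q\wedge2}(B_x^{q/2}-1)$. If $x$ is heavy, then $\tilde F_x\le C\lambda^qB_x^{q/2}$ and $B_x^{q/2}\ge2$. This proves \eqref{eq:Ft}.

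Suppose that $\bE\tilde F_o\le\varphi$ at height $h-1$, which is true at height $0$. By \eqref{eq:ass}, $f(\varphi)-1\le C/m$. So at height $h$, \eqref{eq:B} and \eqref{eq:Ft} give
\[
\bE\tilde F_o\le1+(q+2\zeta)\lambda^2+Cm^{-1-q\wedge2}\le\varphi
\]
for large $m$. The bound therefore holds at every height.

By \eqref{eq:B}, $U_l^q$ is at most $C$ times the product of $\tilde F_y$ over the children $y$ of $v_l$ off the spine. These subtrees are independent, so the left side of \eqref{eq:avg} is at most $C^{n+1}f'(\varphi)^n\,\bE[(1+\xi/m)^2\varphi^\xi]$.
\end{proof}

Since $\Pt(v\in R)^2\le G(o,v)^{q\wedge2}$, we can combine \eqref{eq:Gov} with \eqref{eq:avg} and let $h\to\infty$. For large $m$ this gives, on the infinite tree,
\begin{equation}\label{eq:two}
\bE\sum_{|v|=n}\Pt(v\in R)^2\le Ce^{-n}.
\end{equation}

\section{The renewal structure}\label{sec:ren}

\subsection{The pieces are short}

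\begin{proposition}\label{prop:short}
With $c_1=\min\{1/36,(q-1)/120\}$,
\[
\E\sum_{v\in\cK,\ |v|=n}(1+\xi_v)\le Cm\,(Cm^{-c_1})^n .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:avg} and monotone convergence, it suffices to prove, on a finite tree and for $|v|=n\ge1$, that
\begin{equation}\label{eq:goal}
\Pt(v\in\cK)\le C^n\lambda^{(1+c_1)n}\prod_lU_l^q .
\end{equation}
We use Vitali's lemma twice: a finite family of integer intervals has a disjoint subfamily whose total size is at least a third of the size of the union.

\emph{Step 1: good edges.} Let $e_j=\{v_{j-1},v_j\}$. Call $j\in\{1,\dots,n\}$ \emph{good} if $\prod_{l\in J}U_l\le\lambda^{-|J|/40}$ for every interval $J\ni j$. Let $n_*$ be the number of good indices. By Vitali's lemma, $\lambda^{-(n-n_*)}\le\prod_lU_l^{120}$. Hence $\lambda^{n_*/36}\le\lambda^{c_1n}\prod_lU_l^{q-1}$, and \eqref{eq:goal} will follow from
\begin{equation}\label{eq:goal2}
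\Pt(v\in\cK)\le C^n\lambda^{n+n_*/36}\prod_lU_l .
\end{equation}
For $n_*=0$ this is \eqref{eq:Gov}, so we assume $n_*\ge1$.

\emph{Step 2: witnesses.} Suppose $v\in\cK$. Take a path $\gamma$ from $(o,0)$ to $v$ which, after first reaching $v$, stays there until the next recovery mark. For each good $j$, the edge $e_j$ carries a used arrow other than the one by which $\gamma$ first reaches $v_j$. We choose an arrow $\mathfrak a_j=(z\to z')$ with tail on $\gamma$, and an index $k$, as follows.

\emph{Type 1: some such extra arrow has its tail on $\gamma$.} If $\gamma$ crosses $e_j$ more than once, let $\mathfrak a_j$ be an arrow $v_j\to v_{j-1}$ of $\gamma$. Otherwise let $\mathfrak a_j$ be any such extra arrow; it is then not part of $\gamma$. Put $k=j$.

\emph{Type 2: no extra arrow has its tail on $\gamma$.} Take a path from $(o,0)$ ending with an extra arrow, and consider its last point on $\gamma$. There the two paths separate at an arrow $\mathfrak a_j$. The path $\gamma$ continues from one of $z,z'$. From the other starts a \emph{branch}, disjoint from $\gamma$, which ends with an arrow of $e_j$. Let $v_k$ be a spine vertex on the branch with $|k-j|$ maximal.

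In both cases put $i=\pr(z)$, and let $b\ge i$ be the largest index such that $\gamma$ visits $v_b$ before the time of $\mathfrak a_j$. Let
\[
r=\max\{1,|b-j|,|i-j|,|k-j|\},\qquad I_j=[j-r,j+r].
\]
The branch, if there is one, projects into $I_j$. By Vitali's lemma we can select good indices $j_1<\dots<j_w$ whose intervals are disjoint and whose radii satisfy $\sum_ur_u\ge n_*/9$. We write $b_u,i_u,k_u$ for their data. The selected branches are disjoint from each other and from $\gamma$. Since $b_1<\dots<b_w$, the selected arrows occur along $\gamma$ in this order, and $\gamma$ visits $v_{b_{u+1}}$ between the $u$th and the $(u+1)$st.

\emph{Step 3: a diagram.} Fix $w$, the types and all the indices. The selected arrows cut $\gamma$ into $w+1$ segments, and these segments and the branches occur disjointly. We sum over the selected arrows by Mecke's formula, which gives a factor $\lambda\,dt$ for each. We then apply the BK inequality for the graphical representation \cite{BG}: the probability that given connections occur along disjoint paths is at most the product of their probabilities.

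Integrate out the times in order. By \eqref{eq:via}, a segment from $x$ that passes through $v_b$ and ends at $z$ contributes at most $G(x,v_b)G(v_b,z)$. The last segment, from $x$ say, contributes at most $G(x,v_n)$. By the proof of \eqref{eq:via}, a branch from $x'$ contributes at most
\[
G(x',v_k)\,\lambda\big(G(v_k,v_{j-1})+G(v_k,v_j)\big).
\]

Next we sum over the location of a type 2 arrow. Let $b'$ be the next value of $b$, or $n$ if there is none. We claim that
\begin{equation}\label{eq:vertex}
\sum_{\substack{z\to z':\ \pr(z)=i\\ \{x,x'\}=\{z,z'\}}}\lambda\,G(v_b,z)\,G(x,v_{b'})\,G(x',v_k)\le C\,\Gamma(b,i)\Gamma(i,b')\Gamma(i,k).
\end{equation}
For arrows along the spine, use Lemma \ref{lem:1d} and $4\lambda\Gamma(i\pm1,\cdot)\le\Gamma(i,\cdot)$. For any other arrow, let $z^*$ be its endpoint further from the spine. By \eqref{eq:adj} and symmetry, the summand is at most $2G(v_b,z)G(v_{b'},z^*)G(v_k,z^*)$. Now use Lemma \ref{lem:1d}, $\psi(z)\le1$ and $\sum\psi(z^*)^2\le1$. This proves \eqref{eq:vertex}.

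For type 1, $\gamma$ continues from $v_i$, or from $v_{j-1}$ when it uses the arrow and $i=j$. Since $\Gamma(j-1,b')\le\Gamma(j,b')$, the contribution is at most $C\lambda\Gamma(b,i)\Gamma(i,b')$.

Altogether, with $i_0=0$ and $b_{w+1}=n$, the fixed data have probability at most
\begin{equation}\label{eq:diag}
\prod_{u=0}^w\Gamma(i_u,b_{u+1})\ \prod_{u=1}^wC\lambda\,\Gamma(b_u,i_u)\,\Theta_u .
\end{equation}
Here $\Theta_u=1$ for type 1, and $\Theta_u=\Gamma(i_u,k_u)\big(\Gamma(k_u,j_u-1)+\Gamma(k_u,j_u)\big)$ for type 2.

\emph{Step 4: summation.} Let $j$ be good and let $x,y$ lie within distance $r\ge1$ of $j$. An interval $J$ containing $x$ lies in an interval that contains $j$ and has size at most $|J|+r$. As $4\lambda^{39/40}\le1$, it follows that
\[
\Gamma(x,y)\le(4\lambda)^{|x-y|}\lambda^{-4r/40}.
\]
This bounds the at most three factors $\Gamma$ multiplied together in each term of the second product in \eqref{eq:diag}. The same argument bounds the part of the maximising interval beyond each end of $(i_u,b_{u+1})$:
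\[
\Gamma(i_u,b_{u+1})\le(4\lambda)^{b_{u+1}-i_u}\,\lambda^{-2(r_u+r_{u+1})/40}\prod_{i_u<l<b_{u+1}}U_l .
\]
Here we set $r_0=r_{w+1}=0$, and insert a factor $U_0$ when $u=0$ and a factor $U_n$ when $u=w$. In the product over $u$, each $U_l$ appears at most once, except that those with $i_u<l<b_u$ appear twice. The repeated factors cost at most $\lambda^{-3r_u/40}$ for each $u$. The total loss for the $u$th arrow is thus at most $\lambda^{-(12+4+3)r_u/40}\le\lambda^{-r_u/2}$.

It remains to count powers of $4\lambda$. We have $\sum_u(b_{u+1}-i_u)=n+\sum_u(b_u-i_u)$. So beyond the first $n$ powers, a type 1 arrow contributes $2(b-i)+1$ powers. A type 2 arrow contributes
\[
2(b-i)+1+|i-k|+|k-j'|,\qquad j'\in\{j-1,j\}.
\]
In both cases this is at least $r$, by the triangle inequality. Hence \eqref{eq:diag} is at most
\[
(4\lambda)^n\prod_lU_l\,\prod_uC(4\sqrt\lambda)^{r_u}\le(4\lambda)^n\lambda^{n_*/36}\prod_lU_l\,\prod_uC(4\lambda^{1/4})^{r_u}.
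\]
There are at most $2^n$ choices for the set $\{j_u\}$. Given $j_u$ and $r_u$, there are at most $Cr_u^3$ choices for the remaining data. Since $\sum_{r\ge1}Cr^3(4\lambda^{1/4})^r\le1$ for large $m$, we obtain \eqref{eq:goal2}.
\end{proof}

\subsection{Moments of a piece}

Let $D$ be the height of $\cK$. By Proposition \ref{prop:short}, $\cK$ is almost surely finite, and
\begin{equation}\label{eq:D}
\P(D\ge n)\le Cm\,(Cm^{-c_1})^n\le C_me^{-n}.
\end{equation}

\begin{proposition}\label{prop:mom}
We have $\E(|\cK|+N)^p<\infty$. If $q=1500$, then $\E(|\cK|+N)^2<\infty$.
\end{proposition}

\begin{proof}
\emph{The $p$th moment.} On a finite tree $T$, let $S=\sum_z\rho^{|z|}L_z$ and $\mathfrak m(T)=\E_TS^s$, where $\rho\in(0,1)$ will be chosen independently of $m$. We show that $\bE\,\mathfrak m(\bT[h])$ is bounded in $h$.

Take the spine ending at a vertex $z$ with $|z|=n$. By \eqref{eq:bub} and Lemma \ref{lem:1d},
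\[
\E_TL_z^2\le C\sum_j\Gamma(0,j)\Gamma(j,n)\le C^{n+1}\lambda^n\prod_lU_l^2 .
\]
Interpolating with \eqref{eq:Gov} gives
\begin{equation}\label{eq:Ls}
G(o,z)+\E_TL_z^s\le C^{n+1}\lambda^n\prod_lU_l(z)^s .
\end{equation}

Use copies for $\cY$. Then $S$ is at most $\sum_{z\in\cC}\rho^{|z|}L_z$ plus the sum, over used arrows from the core into some $y\in\cY$, of $\rho^{|y|}$ times the value of $S$ for the attached copy. We reveal each copy in full when it starts, and subtract the compensator of this second sum. This gives
\[
S\le\sum_{z\in\cC}\rho^{|z|}\omega_zL_z+\mathcal M,\qquad \omega_z=1+\rho\lambda\sum_{y\in\cY,\ y^-=z}\E_{T(y)}S,
\]
where $\mathcal M$ is the terminal value of a compensated jump martingale. Since $s\le2$, the Burkholder--Davis--Gundy inequality and Jensen's inequality give
\begin{gather*}
\E_T|\mathcal M|^s\le C\sum_{y\in\cY}\rho^{|y|}\lambda G(o,y^-)\,\mathfrak m(T(y)),\\
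\omega_z^s\le2+2\rho(1+\lambda\xi_z)\lambda\sum_{y\in\cY,\ y^-=z}\mathfrak m(T(y)).
\end{gather*}

For $z\in\cC$, let $1/\pi_z$ be the product, over the proper ancestors of $z$, of twice their number of heavy children. Then $\sum_{\cC}\pi_z\le2$, so H\"older's inequality gives $(\sum_{\cC}x_z)^s\le2\sum_{\cC}x_z^s/\pi_z$ for $x_z\ge0$. Each heavy child has $F\ge1+\sqrt\kappa$, and therefore $1/\pi_z\le\prod_lCU_l(z)^{q-s}$. With \eqref{eq:Ls}, we obtain
\[
\mathfrak m(T)\le C\sum_z(C\rho\lambda)^{|z|}\prod_lU_l(z)^q\Big[1+\rho(1+\lambda\xi_z)\lambda\sum_{y\text{ light},\ y^-=z}\mathfrak m(T(y))\Big].
\]
If $y$ is a light child of $z$, then $\prod_lU_l(z)\le4\prod_{l\le|z|}U_l(y)$, and the right side does not depend on $T(y)$. The computation at the end of Lemma \ref{lem:avg} now gives, for small $\rho$,
\[
\bE\,\mathfrak m(\bT[h])\le C+C\rho\max_{h'<h}\bE\,\mathfrak m(\bT[h']).
\]
Taking $C\rho\le1/2$ and letting $h\to\infty$, we get $\E S^s\le C$.

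The variable $Y_j$ is at most the number of recoveries in generation $j$, whose compensator is $\sum_{|z|=j}L_z\le\rho^{-j}S$. Hence $\|Y_j\|_s\le C^{j+1}$. Since $|\cK|+N\le\sum_jY_j\1\{D\ge j-1\}$, H\"older's inequality gives
\[
\big\||\cK|+N\big\|_p\le\sum_jC^{j+1}\,\P(D\ge j-1)^{1/p-1/s}.
\]
By \eqref{eq:D}, this is finite for large $m$.

\emph{The second moment.} Consider the process restricted to $\bT[n]$. Let $R^{(n)}$ be its range, and put
\[
\Lambda=\int_0^\infty|\eta_t|\,dt,\qquad \chi=\max_x\sum_zG(x,z),\qquad \chi'=1+\lambda\max_x\deg x .
\]
Let $V(\eta)$ be the quenched mean of $\Lambda$ when the process starts from $\eta$. By additivity, the martingale $\int_0^t|\eta_u|\,du+V(\eta_t)$ has jumps of size at most $\chi$. Its predictable bracket is at most $\chi^2\chi'\Lambda$. The Burkholder--Rosenthal inequality gives $\Et\Lambda^4\le C\chi^4(1+\chi'^2\Et\Lambda^2)$, and so $\Et\Lambda^4\le C\chi^8\chi'^4$. Counting recoveries as above, $\Et|R^{(n)}|^4\le C\chi^8\chi'^4$.

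Let $\Xi$ be the maximum, over $v\in\bT[n]$, of $\prod_lU_l(v)$ and of $\sup_jm^{-j}|\bT(v)\cap\bT_{|v|+j}|$. Since $\xi$ has all moments, \eqref{eq:avg} and Doob's inequality give $\bE\,\Xi^q\le C_m(Cm)^n$. Lemma \ref{lem:1d}, applied with the spine ending at $x$, gives $G(x,z)\le e^2(4\lambda)^{\mathrm{dist}(x,z)}\Xi^2$. Hence $\chi\le C^n\Xi^3$ and $\chi'\le C\Xi$, so that
\[
\E|R^{(n)}|^4\le C^n\,\bE\,\Xi^{28}\le C_mC^nm^{28n/q}.
\]
No infection returns from a renewal vertex, so $|\cK|+N\le|R^{(n)}|$ on $\{D=n-1\}$. By the Cauchy--Schwarz inequality and \eqref{eq:D},
\[
\E(|\cK|+N)^2\le C_m\sum_n\big(Cm^{28/q-c_1}\big)^{n/2}.
\]
This is finite for large $m$, because $28/1500<1/36=c_1$.
\end{proof}

\subsection{The process of pieces is critical}

For a renewal vertex $v$, let $\omega^v$ consist of $\bT(v)$ and the graphical representation on it, including the arrows $v\to v^-$, with time counted from the infection of $v$.

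\begin{lemma}[Branching property]\label{lem:branch}
Under $\P$ or $\P^\circ$, condition on $\cL_r$ and on the tree and the trajectory outside the subtrees of its vertices. Then the $\omega^v$, $v\in\cL_r$, are independent with law $\P^\circ$.
\end{lemma}

\begin{proof}
Fix a finite set $\cL$ of vertices of depth at least $r$, none an ancestor of another. Run the process with the subtrees of these vertices removed, recording the used arrows into them. Let $E$ be the event that, for this process, each $v\in\cL$ receives exactly one used arrow and $\cL_r=\cL$. The event $E$ and the entry times depend only on the outside. Given them, the $\omega^v$ are independent with law $\P$.

Up to the first used arrow $v\to v^-$ with $v\in\cL$, the true process and the modified one agree outside the subtrees. So for the true process, $\{\cL_r=\cL\}$ is the intersection of $E$ with the events that no $\omega^v$ uses an arrow to $v^-$. Conditioning on this intersection proves the lemma, first for $r=1$. It follows that every $\cL_r$ is almost surely finite, and the lemma then holds for all $r$.
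\end{proof}

Under $\P^\circ$ the pieces therefore form a Galton--Watson process with offspring variable $N$. Under $\P$ only the first piece has a different law.

\begin{proposition}\label{prop:crit}
At $\lambda=\lambda_c$ we have $\E^\circ N=1$.
\end{proposition}

\begin{proof}
Let $\mu(\lambda)=\E^\circ N$, and note that $\P^\circ(N=0)>0$. The pieces are finite, so the infection survives with positive probability if and only if $\mu(\lambda)>1$. Use the monotone coupling in $\lambda$. Then $N$ is dominated by the integrable variable $\sum_{v\in\cK}\xi_v$ evaluated at $\lambda_+$.

Every used arrow is witnessed by a finite path, and $\cK$ is finite. Hence, as $\lambda\uparrow\lambda_c$, both $N$ and the event that an arrow to $\partial$ is used eventually equal their values at $\lambda_c$. Dominated convergence gives $\mu(\lambda_c)\le1$, so the critical process dies out.

Its trajectory is then finite, and is almost surely unchanged when $\lambda$ is increased by a small enough amount. Thus $\mu(\lambda_c)=\lim_{\lambda\downarrow\lambda_c}\mu(\lambda)\ge1$.
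\end{proof}

\section{Comparison of the survival probabilities: proof of Theorem \ref{thm:1}}\label{sec:1}

From now on $\lambda=\lambda_c$, and constants may depend on the offspring law. Put $Q_n=\P^\circ(Y_n>0)$.

\subsection{Annealed estimates}

Let $\mu_j=\E^\circ|\cL_1\cap\bT_j|$. By Propositions \ref{prop:short} and \ref{prop:crit}, this is a probability distribution on $\{1,2,\dots\}$ with $\mu_j\le Ce^{-j}$. Let $\ell$ be its mean. By the many-to-one formula, the expected number of pieces of generation $k$ rooted at depth $i$ equals, under $\P^\circ$, the probability that a random walk with steps $(\mu_j)$ is at $i$ at time $k$. In particular, the expected number of pieces rooted at any given depth is bounded.

Let $H_r$ be the greatest depth reached by $\cL_r$ and by the pieces rooted at depth less than $r$. Under both $\P$ and $\P^\circ$,
\begin{equation}\label{eq:line}
\P(H_r\ge2r)\le Ce^{-r},\qquad \E|\cL_r|^p\le Cr .
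\end{equation}
The first bound follows from \eqref{eq:D}. For the second, $|\cL_r|$ is $N$ plus a sum of martingale differences distributed as $N-1$ under $\P^\circ$, one for each non-root piece rooted at depth less than $r$. Apply Burkholder's inequality and Proposition \ref{prop:mom}. The same representation gives $\E^\circ|\cL_r|=1$.

Let $Z_k$ be the number of pieces in generation $k$ of the Galton--Watson process of pieces. Let $\mathcal G_n$ be the event that, for all $k\le2n$, every piece of generation $k$ has height at most $n^{2/3}$ and is rooted within $n^{2/3}$ of depth $k\ell$. The many-to-one formula and Bernstein's inequality give $\P^\circ(\mathcal G_n^c)\le\exp(-n^{1/4})$ for large $n$. On $\mathcal G_n$,
\begin{equation}\label{eq:sand}
\{Z_{k_+}>0\}\subset\{Y_n>0\}\subset\{Z_{k_-}>0\},\qquad k_\pm=\lfloor n/\ell\pm3n^{2/3}\rfloor .
\end{equation}
Every non-degenerate critical Galton--Watson process satisfies $\P(Z_k>0)\le C/k$. Hence $Q_n\le C/n$.

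For the other direction, note that $1-(1-Q)^L\ge LQ-(LQ)^p$ for $Q\in[0,1]$ and integers $L\ge0$. Lemma \ref{lem:branch} and \eqref{eq:line} then give
\[
Q_n\ge Q_{n-r}\big(1-CrQ_{n-r}^{p-1}\big),\qquad 1\le r\le n .
\]
We take first $r=1$ and then $r=O(\log n)$. This yields
\begin{equation}\label{eq:Q}
c\,n^{-1/(p-1)}\le Q_n\le C/n,\qquad Q_{n-i}\sim Q_n\ \text{ uniformly for }i=O(\log n).
\end{equation}

\subsection{From annealed to quenched}

Let $X\in[0,1]$ be a function of the trajectory and its used arrows. Resampling $\bT(u)$, where $|u|=r$, changes $\Et X$ by at most $\Pt(u\in R)$, and this probability does not depend on $\bT(u)$. The Efron--Stein inequality given $\cF_r$, together with \eqref{eq:two}, shows that
\begin{equation}\label{eq:ES}
\bE\big[(\Et X-\E[X\mid\cF_r])^2\big]\le Ce^{-r}.
\end{equation}

Put $W_r=\E[\,|\cL_r|\mid\cF_r]$. By Lemma \ref{lem:branch} and criticality, $\E[\,|\cL_{r+1}|\mid\cF_r]=W_r$. So $(W_r)$ is a non-negative martingale, with limit $W_\infty$ say. Apply \eqref{eq:ES} to $X=1\wedge(e^{-r/4}|\cL_{r+1}|)$, and bound the truncation error by \eqref{eq:line}. This gives $\bE\,\big|\Et|\cL_{r+1}|-W_r\big|\le Ce^{-cr}$. Conditioning on $\cF_{r+1}$, we get $\bE|W_{r+1}-W_r|\le Ce^{-cr}$. The convergence therefore holds in $L^1$, and $\bW:=W_\infty/\E N$ has mean one.

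\begin{lemma}[Transfer]\label{lem:transfer}
Fix $t_1,\dots,t_k\ge0$ and $\Phi:[0,\infty)^k\to[0,1]$, and let
\[
X_n^{(i)}=\Phi\big((n^{-1}Y_{\lfloor n(1+t_j)\rfloor-i})_{j\le k}\big)\,\1\{Y_{n-i}>0\}.
\]
Suppose that $\E^\circ X_n^{(i)}/Q_n\to c_\Phi$ uniformly for $i=O(\log n)$. Then $\E X_n^{(0)}/Q_n\to c_\Phi\E N$, and almost surely $\Et X_n^{(0)}/Q_n\to c_\Phi W_\infty$.
\end{lemma}

\begin{proof}
Let $r=\lceil A\log n\rceil$, with $A$ large. By \eqref{eq:line}, \eqref{eq:Q}, \eqref{eq:ES} and the Borel--Cantelli lemma, almost surely
\[
\Et X_n^{(0)}-\E[X_n^{(0)}\mid\cF_r]=o(Q_n),\qquad \P(H_r\ge2r\mid\cF_r)=o(Q_n).
\]
In the same way, almost surely $\E[\,|\cL_r|^p\mid\cF_r]\le r^3$ eventually, and $\E[\,|\cL_r|\1\{H_r\ge2r\}\mid\cF_r]\to0$.

On $\{H_r<2r\}$, every vertex of $R$ at depth $n$ or more descends from $\cL_r$. So $X_n^{(0)}=\sum_{v\in\cL_r}X_n^{(|v|)}(\omega^v)$, unless at least two of these subtrees reach depth $n$. By Lemma \ref{lem:branch}, the conditional mean of the error is at most $(|\cL_r|Q_{n-2r})^p$. Hence
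\[
\E[X_n^{(0)}\mid\cF_r]=(c_\Phi+o(1))\,Q_nW_r+O(r^3Q_n^p)+o(Q_n),
\]
which proves the almost sure statement. The same computation without conditioning on $\cF_r$ proves the annealed one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By \eqref{eq:Q}, Lemma \ref{lem:transfer} applies with $\Phi=1$. It gives the stated limit, and $\P(Y_n>0)\sim Q_n\E N$ gives the two bounds.

For each child $u$ of the root,
\[
\Pt(Y_{n+1}>0)\ge\frac\lambda{1+\lambda}\,\P_{\bT(u)}(Y_n>0).
\]
So if $\bW$ vanishes for $\bT$, it vanishes for every $\bT(u)$. Thus $x=\bP(\bW=0)$ satisfies $x\le f(x)$, and $x<1$ because $\bE\bW=1$. It follows that $x$ is at most the probability that $\bT$ is finite. Since $\bW=0$ on finite trees, $\bW>0$ for almost every infinite tree.
\end{proof}

\section{Yaglom's limit and the branching process: proof of Theorem \ref{thm:2}}\label{sec:2}

By Proposition \ref{prop:mom}, $N$ has variance $\sigma^2\in(0,\infty)$ under $\P^\circ$. We use the classical theorems for critical Galton--Watson processes with finite variance \cite{AN72,LN}. First, $k\,\P^\circ(Z_k>0)\to2/\sigma^2$. Second, given $Z_k>0$, the finite-dimensional laws of $(Z_{\lfloor k(1+t)\rfloor}/k)_{t\ge0}$ converge to those of the diffusion $dX'=\sigma\sqrt{X'}\,dB$, started from an exponential variable of mean $\sigma^2/2$.

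By \eqref{eq:sand}, $nQ_n\to2\ell/\sigma^2$, and the events $\{Y_n>0\}$ and $\{Z_{\lfloor n/\ell\rfloor}>0\}$ differ by a set of $\P^\circ$-probability $o(1/n)$. This proves the first claim of the theorem, with $C_*=2\ell\,\E N/\sigma^2$.

Let $y_j=\E^\circ Y_j$. Since $\mu_1>0$, the renewal theorem gives $y_j\to y:=\E^\circ|\cK|/\ell$.

\begin{lemma}\label{lem:LLN}
For every $\delta>0$, we have $\P^\circ\big(|Y_n-yZ_{\lfloor n/\ell\rfloor}|>\delta n\big)=o(1/n)$.
\end{lemma}

\begin{proof}
Reveal one at a time the pieces rooted at depth at most $j$. This writes $Y_j-y_j$ as a sum of martingale differences. The sequence $(y_i)$ is bounded, so each difference has second moment at most $C\E^\circ(|\cK|+N)^2$. The expected number of terms is at most $j+1$. Hence $Y_j$ has variance at most $C(j+1)$.

Fix $\epsilon\in(0,1)$, and let $k=\lfloor(1-\epsilon)n/\ell\rfloor$. Condition on the pieces of generations less than $k$. Outside an event of probability $\exp(-n^{1/4})$, none of them reaches depth $n$, and all pieces of generation $k$ are rooted at depths between $n-2\epsilon n$ and $n-\epsilon n/2$. In that case $Y_n$ is a sum of $Z_k$ independent terms. Their means are $y+o(1)$ and their variances are at most $C\epsilon n$. Since $\E^\circ Z_k=1$, the inequalities of Chebyshev and Markov give
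\[
\P^\circ(|Y_n-yZ_k|>\delta n/2)\le\frac{C\epsilon\delta^{-2}+o(1)}n .
\]
Also $\E^\circ(Z_{\lfloor n/\ell\rfloor}-Z_k)^2\le\sigma^2(\epsilon n+1)$. Apply Chebyshev's inequality once more, and let $\epsilon\downarrow0$.
\end{proof}

The process $X=(y/\ell)X'$ is the diffusion of the theorem, with $\upsilon=y\sigma^2/(2\ell)$. By Lemma \ref{lem:LLN} and the classical results, every continuous $\Phi$ with values in $[0,1]$ satisfies the hypothesis of Lemma \ref{lem:transfer}, with $c_\Phi=\E\,\Phi(X_{t_1},\dots,X_{t_k})$. Apply that lemma to a countable convergence-determining family, and divide by the case $\Phi=1$. This completes the proof. \qed

\section{Anomalous exponents: proof of Theorem \ref{thm:3}}\label{sec:3}

Choose $a\in(1,\alpha)$ and $p<a\wedge2$ with $1/(p-1)<\beta+\varepsilon$. Let $\kappa$ be small in terms of $\alpha$ and $\varepsilon$. For the law \eqref{eq:law}, with $d$ large and then $\delta$ small, Assumption \ref{ass} holds with $M=2$, and
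\[
d\le m\le e^\kappa d,\qquad f'(\varphi)\le e^\kappa m .
\]
Theorem \ref{thm:1} gives the lower bound. It also gives the upper bound when $\alpha\ge2$, so we assume $\alpha<2$.

By Lemmas \ref{lem:green} and \ref{lem:avg}, for every $\lambda\le\lambda_+$ we have $\E Y_n\le f(\varphi)(e^\kappa\lambda f'(\varphi))^n$. Therefore
\begin{equation}\label{eq:lc}
e^{-2\kappa}/m\le\lambda_c\le1/(m-1).
\end{equation}

Let $r=\lceil A\log n\rceil$. Let $E_n$ be the event that no arrow to $\partial$ is used, and that at least two vertices of $\bT_r$ have a descendant in $R\cap\bT_n$.

\begin{lemma}[Two surviving lines]\label{lem:two}
There is $\alpha'=\alpha+O(\kappa)$ such that $\P(E_n)\ge c\,Q_n^{\alpha'}$, provided $A$ and $n$ are large.
\end{lemma}

\begin{proof}
Put $x=1/Q_n$ and
\[
r_0=\Big\lceil\frac{8\log x}{\log m}\Big\rceil,\qquad r_1=\Big\lceil\frac{\log x}{\log d}\Big\rceil+1,\qquad k=\Big\lceil\frac{(1+\kappa)\log x}{(1-3\kappa)\lambda^2}\Big\rceil .
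\]
By \eqref{eq:Q}, $r_0+r_1+1\le r$ when $A$ is large. We move the infection down to depth $r_0$, and let it find a vertex of degree about $k$ there.

\emph{Descent.} Require that $o$ has $d$ children. Then require, $r_0$ times in a row, that the following happens: the only infected vertex infects a child, this child has $d$ children, and the parent recovers, with no other used arrow or recovery in between. By \eqref{eq:lc}, each step has conditional probability at least an absolute constant $c_0$. For large $d$ the descent thus has probability at least $cx^{-\kappa}$. At its end a single vertex $u$ of depth $r_0$ is infected, and the subtrees hanging off $[o,u]$ are unexplored.

Require also that the first child $w$ of $u$ has exactly $k+1$ children. By \eqref{eq:lc}, this has probability at least $ce^{-\alpha k/d^2}\ge cx^{-\alpha-O(\kappa)}$. We now condition on all these requirements.

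\emph{No return.} The probability of using an arrow to $\partial$ is at most the conditional mean of $\lambda G(u,o)=\lambda G(o,u)$. We bound $G(o,u)$ by Lemma \ref{lem:green} on $\bT[h]$, and let $h\to\infty$. By \eqref{eq:B}, $F_w\le C\prod_{y^-=w}\tilde F_y$. Every other factor $F_y$ has mean at most $\varphi$, as does each $\tilde F_y$. So the probability is at most
\[
C(e\lambda)^{r_0}\varphi^{\,d(r_0+1)+k+1}\le Cm^{-r_0/2}x^3\le C/x .
\]

\emph{Many infections.} With probability at least $c$, the vertex $u$ infects $w$. By Lemma \ref{lem:star}, again with probability at least $c$, the process on the star formed by $w$ and its first $k$ children then keeps $w$ infected for a total time $\tau\ge cx^{1+\kappa}/\log x$. We condition on this star process.

Every vertex has at least $d$ children. So we can fix $d^{r_1-1}\ge x$ vertices at distance $r_1$ from $w$, all in the subtree of its last child. Let $z$ be one of them. Cut time into intervals of length $r_1$. Either the even or the odd intervals carry half of the time $\tau$, and we keep those.

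Suppose $w$ is infected for time $t$ within one such interval. With probability at least $\lambda t/(2r_1)$, it sends an arrow to its last child while infected in that interval. The infection then travels straight down to $z$ within time $r_1$ with probability at least $(\lambda/6)^{r_1-1}$. These attempts are independent for different intervals, so they all fail with probability at most
\[
\exp\big(-(\tau/r_1)(\lambda/6)^{r_1}\big).
\]
This tends to $0$, because $(6/\lambda)^{r_1}\le Cx^{1+\kappa/2}$ for large $d$. Hence, with probability at least $1/2$, at least $x/2$ of the chosen vertices are infected in this way.

Their subtrees have not been examined. Each of them independently carries the infection to depth $n$ with probability at least $\P(Y_n>0)\ge c/x$. So with probability at least $c$, two of them do. Subtracting the return probability $C/x$, and multiplying by the cost of the requirements, proves the lemma.
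\end{proof}

Let $V$ count the $v\in\cL_r$ with $|v|<2r$ that have a descendant in $R\cap\bT_n$. By Lemma \ref{lem:branch} and $\E^\circ|\cL_r|=1$, we have $\E^\circ V\le Q_{n-2r}$. Under $\P^\circ$, on the event $\{H_r<2r\}$, we have $V\ge\1\{Y_n>0\}+\1_{E_n}$. Since $\P^\circ(E_n)\ge\P(E_n)$, it follows from \eqref{eq:line} that
\[
Q_{n-2r}\ge Q_n+cQ_n^{\alpha'}-Ce^{-r}.
\]
For large $A$, by \eqref{eq:Q}, the last term is at most half of the one before it. Hence $Q_n^{1-\alpha'}-Q_{n-2r}^{1-\alpha'}\ge c$. Iterating from $n$ down to $n/2$ gives
\[
Q_n\le C\,(n/\log n)^{-1/(\alpha'-1)}.
\]
For small $\kappa$ we have $1/(\alpha'-1)>\beta-\varepsilon$. Almost surely $\Pt(Y_n>0)\sim W_\infty Q_n$, which completes the proof. \qed

\appendix
\section{The holding time of a star}

The following estimate is a version of a well-known one; the supermartingale argument is in the style of \cite{HD}.

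\begin{lemma}\label{lem:star}
Fix $\kappa\in(0,1/4)$, and let $\lambda>0$ be small in terms of $\kappa$. Start the contact process on a star with $k$ leaves from its centre. For large $k$, with probability at least $c$, the centre is infected for a total time of at least $c\,k^{-1}e^{(1-3\kappa)\lambda^2k}$. The constant $c>0$ does not depend on $k$.
\end{lemma}

\begin{proof}
Suppress new leaf infections whenever $J=\lfloor(1-\kappa)\lambda k\rfloor$ leaves are infected. This can only reduce the process. Write $(i,j)$ for the state of the centre and the number of infected leaves. Let $e^\theta=1+(1-\kappa)\lambda$, and define
\[
\phi(1,j)=e^{-\theta j},\qquad \phi(0,j)=\kappa^{-1}e^{-\theta j}.
\]
The drift of $\phi$ vanishes at every state $(0,j)$. At $(1,j)$ with $j<J$, it equals $e^{-\theta j}$ times
\[
(e^\theta-1)\big(j-\lambda(k-j)e^{-\theta}\big)+\kappa^{-1}-1 .
\]
This is negative for large $k$, since $j-\lambda(k-j)e^{-\theta}\le-\kappa\lambda k/2$.

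By optional stopping, the chain started from $(1,0)$ reaches $(1,J)$ with probability at least $1-\kappa$. After each visit to $(1,J)$, it is absorbed at $(0,0)$ before the next visit with probability at most $e^{-\theta J}$. So with probability at least $c$ it makes at least $e^{\theta J}/2$ visits. Each visit lasts an independent exponential time of rate $1+J$. Finally, $\theta J\ge(1-3\kappa)\lambda^2k$ for small $\lambda$ and large $k$.
\end{proof}

\end{document}
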